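\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem*{mainthm}{Theorem 1}

\newcommand{\id}{\mathbbm{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gr}{\operatorname{Gr}}

\title{Block Sinkhorn normal form for\\ unitary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Idel and Wolf showed that diagonal unitaries can scale any unitary matrix to one with unit row and column sums. We prove the same for matrices divided into square blocks of any size, as conjectured by De Vos, Idel and De Baerdemacker. The proof uses rational inner functions and a theorem of Borsuk--Ulam type. It needs no symplectic topology, and in the scalar case it provides the elementary proof that Idel and Wolf asked for. We also obtain an optimal version for blocks of unequal size. Finally, we use Floer theory to show that a generic unitary with $n^2$ blocks of size $m\times m$ has at least $2^{m(n-1)}$ normal forms, and we prove that this bound is attained for all $m$ and $n$.
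\end{abstract}

\section{Introduction}

Sinkhorn's theorem \cite{sin64} says that rescaling the rows and columns of a square matrix with positive entries can make all its line sums equal to one. De Vos and De Baerdemacker \cite{vos14} conjectured an analogue for unitary matrices, with phases as scaling factors. Idel and Wolf \cite{ide15} deduced it from the non-displaceability of the Clifford torus \cite{bir04,cho04} and asked for an elementary proof.

F\"uhr and Rzeszotnik \cite{fuh15} found a similar normal form for a unitary divided into four square blocks, in which the phases are replaced by unitary matrices. De Vos, Idel and De Baerdemacker \cite[Conjecture 1]{vos21} then conjectured that such a ``$DXZ$ decomposition'' exists for every block size $m$ dividing the dimension $N=nm$. They verified this for permutation matrices and gave numerical evidence. To our knowledge, the conjecture has remained open for every pair $m\geq2$, $n\geq3$.

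We prove it in full. The main result of section \ref{sec:normal} is:

\begin{mainthm}
Let $m,n\geq1$ and $U\in U(nm)$. There are $L=\diag(L_1,\ldots,L_n)$ and $R=\diag(R_1,\ldots,R_n)$ with $L_j,R_j\in U(m)$ and $R_1=\id_m$ such that the $m\times m$ blocks of $A:=LUR$ satisfy $\sum_jA_{ij}=\sum_jA_{ji}=\id_m$ for all $i$.
\end{mainthm}

The case $m=1$ is the theorem of Idel and Wolf, and $n=2$ is that of F\"uhr and Rzeszotnik. The only topological input is a short Chern class computation, which for $m=1$ can be replaced by the Borsuk--Ulam theorem. A different route to the case $m=1$ without Floer theory, through microlocal sheaves, is due to Tamarkin \cite{tam08}.

We call a pair $(L,R)$ as in the theorem a \emph{normal form} of $U$. For $m=1$, Cho's computation \cite{cho04} gives at least $2^{n-1}$ normal forms under a transversality condition (see \cite{ide15,and15}). Theorem \ref{thm:count} shows that the optimal lower bound for generic $U$ is $2^{m(n-1)}$, for all $m$ and $n$. This count is the only result for which we use symplectic topology, and the necessary material is in appendix \ref{sec:symp}.

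Section \ref{sec:derived} also contains a decomposition into Fourier multiports and an extension to arbitrary pairs of block structures or subalgebras. We show that the rank bound in this extension cannot be improved and that it doubles over the real numbers.

\section{Block Sinkhorn-type normal form}\label{sec:normal}

We first turn the scaling problem into an intersection problem, as in \cite{ide15,vos21}. Throughout, $N=nm$, the norm $\|\cdot\|$ is the Frobenius norm, and $\DD$ is the open unit disc. A matrix $X\in\CC^{N\times m}$ is regarded as a column of $m\times m$ blocks $X_1,\ldots,X_n$.

\begin{dfn}
The set of \emph{unitary columns} is
\[
\TT:=\{X\in\CC^{N\times m}\mid X_1,\ldots,X_n\in U(m)\}.
\]
\end{dfn}

\begin{lem}[cf.\ \cite{vos21}]\label{lem:reform}
The normal forms of $U\in U(N)$ are in bijection with the $X\in\TT$ such that $X_1=\id_m$ and $UX\in\TT$. In particular, a normal form exists if and only if $\TT\cap U\TT\neq\emptyset$.
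\end{lem}
\begin{proof}
Let $\mathbf e\in\TT$ be the column whose blocks all equal $\id_m$. The conditions on the row and column sums read $A\mathbf e=\mathbf e$ and $A^\dagger\mathbf e=\mathbf e$, and these are equivalent for unitary $A$. With $X:=R\mathbf e$ they become $UX=L^\dagger\mathbf e$. This equation has a block diagonal unitary solution $L$ exactly when $UX\in\TT$, and then $X$ determines both $R$ and $L$. Finally, if $X$ and $UX$ lie in $\TT$, then so do $XX_1^{-1}$ and $UXX_1^{-1}$.
\end{proof}

We will construct a loop in $\TT$ and a loop in $U\TT$ which are close in $L^2$. They are built from the following functions.

\begin{dfn}
A rational $m\times m$ matrix function $\Theta$ is \emph{inner} if it has no poles in $\overline\DD$ and is unitary on $\partial\DD$. Its \emph{degree} $\deg\Theta$ is the number of zeros of $\det\Theta$ in $\DD$, counted with multiplicity.
\end{dfn}

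If $\Theta(z)=\sum_{k\geq0}\Theta^{(k)}z^k$ is inner, then Parseval's identity and the argument principle give
\begin{equation}\label{eq:parseval}
\sum_k\|\Theta^{(k)}\|^2=m,\qquad
\sum_kk\|\Theta^{(k)}\|^2=\frac1{2\pi i}\oint_{\partial\DD}\tr(\Theta^{-1}\Theta')\,dz=\deg\Theta.
\end{equation}

For $K\geq1$ let $\mathcal P_K$ be the set of $m\times m$ matrix polynomials $P$ with entries of degree at most $K$ and $\det P\not\equiv0$, topologised by the coefficients. The next lemma is the classical Blaschke--Potapov factorisation \cite{pot60}. We include a proof because we need continuity even when a zero of $\det P$ crosses the unit circle.

\begin{lem}\label{lem:inner}
Every $P\in\mathcal P_K$ has a unique factorisation $P=G\Theta$ in which $\Theta$ is inner, $G\in\mathcal P_K$ is invertible at every point of $\DD$, and $G(0)$ is positive definite. The factor $\Theta[P]:=\Theta$ has the following properties.
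\begin{enumerate}
\item[(a)] Its degree is the number of zeros of $\det P$ in $\DD$.
\item[(b)] $\Theta[Ph]=\Theta[P]h$ for all $h\in U(m)$.
\item[(c)] Each Taylor coefficient of $\Theta[P]$ depends continuously on $P$.
\end{enumerate}
\end{lem}
\begin{proof}
For $|a|\leq1$ and an orthogonal projection $\Pi$ of rank one, put
\[
b_{a,\Pi}(z):=\id-\Pi+\frac{z-a}{1-\bar az}\,\Pi.
\]
This function is inner of degree one if $|a|<1$, and it is the constant unitary $\id-\Pi-a\Pi$ if $|a|=1$. It depends continuously on $(a,\Pi)$ with respect to locally uniform convergence in $\DD$.

\emph{Existence.} If $\det P(a)=0$ for some $a\in\DD$, choose $\Pi$ with $P(a)\Pi=0$. Then
\[
Pb_{a,\Pi}^{-1}=P(\id-\Pi)+(1-\bar az)\frac{P\Pi}{z-a}
\]
lies in $\mathcal P_K$, and its determinant has one zero fewer in $\DD$. After $d\leq mK$ steps we reach $P=\tilde Gb_d\cdots b_1$ with $\tilde G$ invertible in $\DD$. By the polar decomposition, there is $u\in U(m)$ such that $\tilde G(0)u^\dagger$ is positive definite. Take $G=\tilde Gu^\dagger$ and
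\begin{equation}\label{eq:product}
\Theta=u\,b_d\cdots b_1.
\end{equation}

\emph{Uniqueness.} Suppose $G_1\Theta_1=G_2\Theta_2$ and let $W:=G_2^{-1}G_1=\Theta_2\Theta_1^{-1}$. The two expressions show that $W$ and $W^{-1}$ are inner. By the maximum principle, $W(0)$ and $W(0)^{-1}$ are contractions, so $W(0)$ is unitary. The first identity in \eqref{eq:parseval} then forces $W$ to be constant. Since $G_1(0)=G_2(0)W$, uniqueness of the polar decomposition gives $W=\id$. Property (b) follows from uniqueness, and (a) follows by taking determinants.

\emph{Continuity.} Let $P_i=G_i\Theta_i$ converge to $P$ in $\mathcal P_K$, and consider any subsequence. The $G_i$ have bounded coefficients because $\|G_i\|=\|P_i\|$ on $\partial\DD$. Along a further subsequence, therefore, $G_i$ converges to a polynomial $G$, the number of factors in \eqref{eq:product} is constant, and all parameters $u,a,\Pi$ of these factors converge. Then $\Theta_i$ converges locally uniformly in $\DD$ to an inner function $\Theta$, and $P=G\Theta$.

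In particular $\det G\not\equiv0$, so by Hurwitz's theorem $\det G$ has no zeros in $\DD$. The positive semidefinite matrix $G(0)$ is thus positive definite, and uniqueness gives $\Theta=\Theta[P]$. Hence the whole sequence $\Theta_i$ converges locally uniformly to $\Theta[P]$, which implies (c).
\end{proof}

Now let $\mathcal Q_K:=\{P\in\mathcal P_K\mid\deg\det P\leq K\}$. The topological step is the following.

\begin{lem}\label{lem:borsuk}
Let $\sigma:\mathcal Q_K\to\CC^{K\times m}$ be continuous with $\sigma(Ph)=\sigma(P)h$ for all $h\in U(m)$. Then $\sigma$ has a zero.
\end{lem}

For $m=1$ we have $\mathcal Q_K=\CC^{K+1}\setminus\{0\}$ and $\sigma$ is an odd map to $\CC^K$, so the Borsuk--Ulam theorem applies. For general $m$ we replace the sphere by a tower of elementary (Hecke) modifications, a standard construction for vector bundles on curves. The facts on Chern classes that we use are in \cite{bot82}.

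\begin{proof}
We define closed oriented manifolds $Z_k$ with Hermitian vector bundles $E_k$ of rank $m$, omitting pullbacks from the notation. Let $Z_0$ be a point and $E_0=\CC^m$. Fix an inner product on the two-dimensional space $\CC[z]_{\leq1}$ of polynomials of degree at most one, and set
\[
Z_k:=\mathbb P(E_{k-1})\times\mathbb P(\CC[z]_{\leq1}).
\]
This is a bundle over $Z_{k-1}$ with fibre $\CC P^{m-1}\times\CC P^1$. Let $S_k\subset E_{k-1}$ and $O_k\subset\CC[z]_{\leq1}$ be the two tautological line bundles on $Z_k$, and let $S_k^\perp$ be the orthogonal complement of $S_k$ in $E_{k-1}$. Define
\[
E_k:=S_k^\perp\oplus(S_k\otimes O_k),\qquad
\iota_k(z):E_k\to E_{k-1},\quad(v,w\otimes\ell)\mapsto v+\ell(z)w.
\]
At each point of $Z_k$, the map $\iota_k(z)$ has the matrix $\diag(1,\ldots,1,\ell(z))$ in suitable bases independent of $z$, where $0\neq\ell\in\CC[z]_{\leq1}$. Hence, for every unitary map $f$ from $\CC^m$ onto a fibre of $E_K$, the matrix polynomial
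\[
P_f(z):=\iota_1(z)\cdots\iota_K(z)f
\]
belongs to $\mathcal Q_K$. It is continuous in $f$, and $P_{fh}=P_fh$ for $h\in U(m)$. So $\sigma(P_f)f^{-1}$ depends only on the base point of $f$ and defines a continuous section of
\[
\operatorname{Hom}(E_K,\CC^K)=(E_K^*)^{\oplus K}.
\]
This section must vanish somewhere if the top Chern class $\pm c_m(E_K)^K$ of the bundle is nonzero.

Put $t_k:=c_{m-1}(S_k^\perp)\,c_1(O_k)$. By the Whitney formula,
\[
c_m(E_k)=c_{m-1}(S_k^\perp)\big(c_1(S_k)+c_1(O_k)\big)=c_m(E_{k-1})+t_k,
\]
so $c_m(E_K)=t_1+\dots+t_K$. As $O_k$ is pulled back from $\CC P^1$, we have $t_k^2=0$, and therefore
\[
c_m(E_K)^K=K!\,t_1\cdots t_K.
\]
On a fibre of $Z_k\to Z_{k-1}$ the bundle $S_k\oplus S_k^\perp$ is trivial, so there $c_{m-1}(S_k^\perp)=(-c_1(S_k))^{m-1}$. Thus $t_k$ integrates to $\pm1$ over the fibre. The classes $t_1,\ldots,t_{k-1}$ come from $Z_{k-1}$, and successive integration over the fibres gives $\int_{Z_K}c_m(E_K)^K=\pm K!\neq0$.
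\end{proof}

We can now produce the two loops. A single $P\in\mathcal Q_K$ yields $2n$ inner functions, one for each of $2n$ disjoint discs, and their degrees add up to at most $K$. By \eqref{eq:parseval}, this bound plays the role of the area bound for holomorphic curves in the methods of Gromov and Floer.

\begin{lem}\label{lem:close}
For every $U\in U(N)$ and every integer $M\geq1$ there are $X,Y\in\TT$ with $\|UX-Y\|^2\leq2N/M$.
\end{lem}
\begin{proof}
Let $K:=N(M+1)$. For $P\in\mathcal Q_K$ and $j=1,\ldots,2n$, put $\Theta_j:=\Theta[P(\,\cdot+2j)]$. The open discs of radius one around the points $2j$ are disjoint, so lemma \ref{lem:inner}(a) gives
\begin{equation}\label{eq:degree}
\sum_{j=1}^{2n}\deg\Theta_j\leq\deg\det P\leq N(M+1).
\end{equation}
For $|z|=1$ define
\[
x(z):=U\begin{pmatrix}\Theta_1(z)\\ \vdots\\ \Theta_n(z)\end{pmatrix}\in U\TT,\qquad
y(z):=z^M\begin{pmatrix}\Theta_{n+1}(1/z)\\ \vdots\\ \Theta_{2n}(1/z)\end{pmatrix}\in\TT.
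\]
Write $x=\sum_{k\in\ZZ}x_kz^k$ and $y=\sum_{k\in\ZZ}y_kz^k$. Then $x_k=0$ for $k<0$ and $y_k=0$ for $k>M$.

Let $\sigma(P)\in\CC^{K\times m}$ be obtained by stacking the $N\times m$ matrices $(M-k)x_k-ky_k$ for $k=0,\ldots,M$. By lemma \ref{lem:inner}(b) and (c), lemma \ref{lem:borsuk} applies to $\sigma$. We may therefore fix $P$ such that
\begin{equation}\label{eq:match}
(M-k)x_k=ky_k\qquad(0\leq k\leq M).
\end{equation}
We claim that for all $k\in\ZZ$,
\begin{equation}\label{eq:term}
M\|x_k-y_k\|^2\leq(2k-M)\big(\|x_k\|^2-\|y_k\|^2\big).
\end{equation}
For $k>M$ this holds because $y_k=0$, and for $k<0$ because $x_k=0$. For $0\leq k\leq M$, equation \eqref{eq:match} gives $x_k=kw$ and $y_k=(M-k)w$ with $w=(x_k+y_k)/M$. Both sides of \eqref{eq:term} then equal $M(2k-M)^2\|w\|^2$.

Since $U$ preserves the norm, \eqref{eq:parseval} yields
\begin{align*}
\sum_k(2k-M)\|x_k\|^2&=2\sum_{j\leq n}\deg\Theta_j-MN,\\
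\sum_k(M-2k)\|y_k\|^2&=2\sum_{j>n}\deg\Theta_j-MN,
\end{align*}
where the second line uses the substitution $k\mapsto M-k$. Summing \eqref{eq:term} over $k$ and applying \eqref{eq:degree}, we obtain
\[
\frac M{2\pi}\int_0^{2\pi}\|x(e^{i\theta})-y(e^{i\theta})\|^2\,d\theta\leq2N(M+1)-2MN=2N.
\]
Hence $\|x(z)-y(z)\|^2\leq2N/M$ at some point of the circle.
\end{proof}

The sets $\TT$ and $U\TT$ are compact, so letting $M\to\infty$ shows that they meet. By lemma \ref{lem:reform} we have proved:

\begin{thm}\label{thm:main}
Let $m,n\geq1$ and $U\in U(nm)$. There are $L=\diag(L_1,\ldots,L_n)$ and $R=\diag(R_1,\ldots,R_n)$ with $L_j,R_j\in U(m)$ and $R_1=\id_m$ such that the $m\times m$ blocks of $A:=LUR$ satisfy $\sum_jA_{ij}=\sum_jA_{ji}=\id_m$ for all $i$.
\end{thm}

\section{Equivalent normal forms and their number}\label{sec:derived}

We begin with the block versions of the two corollaries in \cite{ide15}. Let $F_n\in U(n)$ be the discrete Fourier transform, with entries $e^{2\pi ikl/n}/\sqrt n$ for $0\leq k,l<n$, and put
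\[
\mathbf F_j:=(\id_{j-1}\oplus F_{n-j+1})\otimes\id_m.
\]
All blocks in the following corollary have size $m\times m$. Its first part is Conjecture 2 of \cite{vos21}, where the equivalence with theorem \ref{thm:main} was observed.

\begin{cor}\label{cor:fourier}
Let $U\in U(nm)$ with $n\geq2$.
\begin{enumerate}
\item[(a)] There are block circulant unitaries $C_1,C_2$ and $\tilde U\in U(N-m)$ such that $U=C_1(\id_m\oplus\tilde U)C_2$ and the block line sums of $C_2$ equal $\id_m$.
\item[(b)] There are block diagonal unitaries $D_j,\tilde D_j$ such that
\[
U=D_1\mathbf F_1\cdots D_{n-1}\mathbf F_{n-1}\,D_n\,\mathbf F_{n-1}^\dagger\tilde D_{n-1}\cdots\mathbf F_1^\dagger\tilde D_1.
\]
\end{enumerate}
\end{cor}
\begin{proof}
The first block column of $\mathbf F_1$ is $\mathbf e/\sqrt n$. So $A\mathbf e=\mathbf e$ implies $\mathbf F_1^\dagger A\mathbf F_1=\id_m\oplus\tilde U$, and theorem \ref{thm:main} gives
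\[
U=L^\dagger\mathbf F_1(\id_m\oplus\tilde U)\mathbf F_1^\dagger R^\dagger.
\]
Induction on $n$ proves (b). For (a), apply this formula to $\mathbf F_1U\mathbf F_1^\dagger$. If $D$ is block diagonal, then $\mathbf F_1^\dagger D\mathbf F_1$ is block circulant, and its line sums equal the first block of $D$.
\end{proof}

In linear optics, (b) concerns $n$ beams that each carry $m$ internal modes, such as polarisations. Any passive transformation of this system can be built from $2(n-1)$ fixed Fourier multiports, which act trivially on the internal modes, and $2n-1$ layers of devices acting on single beams.

Next we drop the assumptions that the blocks have equal size and that rows and columns are divided in the same way. Call a density matrix $\rho$ on $\CC^d$ \emph{unbiased} for a subalgebra $\mathcal A\subset M_d(\CC)$ if $\tr(\rho a)=\tr(a)/d$ for all $a\in\mathcal A$.

\begin{thm}\label{thm:unequal}
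Let $(p_j)$ and $(q_k)$ be two finite families of orthogonal projections on $\CC^d$, all of rank at most $m$, with $\sum_jp_j=\sum_kq_k=\id$. Then there is $W\in\CC^{d\times m}$ such that
\[
p_jWW^\dagger p_j=p_j\quad\text{and}\quad q_kWW^\dagger q_k=q_k\qquad\text{for all }j,k.
\]
Consequently, if $\mathcal A,\mathcal B\subset M_d(\CC)$ are unital $*$-subalgebras whose simple summands have size at most $m\times m$, then some density matrix of rank at most $m$ is unbiased for both.
\end{thm}
\begin{proof}
After adding zero projections, both families have the same number $n$ of members. Choose isometries $J,J':\CC^d\to(\CC^m)^n$ which map the range of $p_j$ and of $q_j$, respectively, into the $j$-th summand. Choose $U\in U(nm)$ with $UJ=J'$. By theorem \ref{thm:main} there are $X,Y\in\TT$ with $UX=Y$. Put
\[
W:=J^\dagger X=(J')^\dagger Y.
\]
The diagonal blocks of $XX^\dagger$ equal $\id_m$, so $p_jWW^\dagger p_j=p_jJ^\dagger Jp_j=p_j$. The same argument with $Y$ and $J'$ applies to the $q_k$.

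For the last claim, decompose $\CC^d$ orthogonally into irreducible subspaces for $\mathcal A$, and likewise for $\mathcal B$. The corresponding projections $p_j,q_k$ have rank at most $m$. Every $a\in\mathcal A$ equals $\sum_jp_jap_j$, so $\tr(WW^\dagger a)=\tr a$, and similarly for $\mathcal B$. Take $\rho=WW^\dagger/d$.
\end{proof}

Clearly $W$ needs $m$ columns if one of the projections has rank $m$. For algebras one might hope for more: that an unbiased state of a given rank exists for the pair whenever one exists for each algebra. One might also hope for a real version. Both hopes fail.

\begin{prop}\label{prop:limits}
Let $m\geq1$.
\begin{enumerate}
\item[(a)] There are algebras $\mathcal A,\mathcal B$ as in theorem \ref{thm:unequal}, each with an unbiased state of rank one, such that every state unbiased for both has rank at least $m$.
\item[(b)] If the projections in theorem \ref{thm:unequal} are real, there is a real solution $W$ with $2m$ columns, and $2m$ cannot be lowered in general. In particular, theorem \ref{thm:main} fails for orthogonal groups for every block size.
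\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $p$ be the projection onto the last basis vector of $\CC^{m+1}$. On $\CC^m\otimes\CC^{m+1}$ take
\[
\mathcal A=M_m(\CC)\otimes\id,\qquad\mathcal B=M_m(\CC)\otimes(\id-p)+\CC(\id\otimes p).
\]
With $v=\sum_{i\leq m}e_i\otimes e_i$, the unit vectors $v/\sqrt m$ and $(v+e_1\otimes e_{m+1})/\sqrt{m+1}$ define unbiased states for $\mathcal A$ and $\mathcal B$, respectively. The linear span of the two algebras contains $M_m(\CC)\otimes p$. A state unbiased for both therefore compresses to a nonzero multiple of the identity on $\CC^m\otimes e_{m+1}$.

(b) If $W$ is a complex solution, then $(\operatorname{Re}W,\operatorname{Im}W)$ is a real one. For the lower bound, choose distinct $\theta_1,\ldots,\theta_m\in(0,\pi/2)$ and let
\begin{equation}\label{eq:cs}
V=\begin{pmatrix}C&S\\-S&C\end{pmatrix},\qquad C=\diag(\cos\theta_k),\quad S=\diag(\sin\theta_k).
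\end{equation}
Let $p_1,p_2$ project onto the two blocks, and put $q_j=V^Tp_jV$. For a real solution with any number of columns, the conditions for $p_j$ give $WW^T=\left(\begin{smallmatrix}\id&B\\B^T&\id\end{smallmatrix}\right)$. Those for $q_j$ give $CBS+SB^TC=SBC+CB^TS=0$. With $\tau_k=\tan\theta_k$, this means
\[
\tau_lB_{kl}+\tau_kB_{lk}=\tau_kB_{kl}+\tau_lB_{lk}=0\qquad\text{for all }k,l.
\]
The $\tau_k$ are positive and distinct, so $B=0$ and $W$ has rank $2m$.
\end{proof}

It remains to count the normal forms. The triple $(L,R,A)$ has
\[
nm^2+(n-1)m^2+(N-m)^2=N^2
\]
real parameters \cite{vos21}, so one expects finitely many for a typical $U$. Let $\nu(U)$ denote their number. If the blocks $U_{j1}$ are invertible, then $A_{j1}=L_jU_{j1}$ determines $L$ and hence $R$. In that case $\nu(U)$ also counts the different matrices $A$.

\begin{thm}\label{thm:count}
For all $U$ in an open subset of $U(nm)$ of full Haar measure,
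\[
2^{m(n-1)}\leq\nu(U)<\infty.
\]
For every $m$ and $n$, the lower bound is attained on a nonempty open set.
\end{thm}
\begin{proof}
The case $n=1$ is trivial, so let $n\geq2$. Let $T$ be the set of column spans of elements of $\TT$, a subset of the Grassmannian $\Gr(m,N)$. Every $X\in\TT\cup U\TT$ satisfies $X^\dagger X=n\id$, so two such matrices have the same span exactly when they differ by a right factor in $U(m)$. Thus lemma \ref{lem:reform} gives $\nu(U)=\#(T\cap UT)$. By proposition \ref{prop:monotone}, $T\cong U(m)^{n-1}$ is a Lagrangian submanifold.

\emph{Lower bound.} The action map $U(N)\times T\to\Gr(m,N)$ is a submersion. By parametric transversality, $UT$ is transverse to $T$ for almost every $U$. Since $T$ is compact, these $U$ form an open set, on which $\nu$ is finite and locally constant. For $n\geq3$ the bound now follows from proposition \ref{prop:wide}.

For $n=2$ it holds for every $U$. Indeed, multiplication by block diagonal unitaries does not change $\nu$. By the cosine--sine decomposition we may thus assume that $U$ has the form \eqref{eq:cs}, with arbitrary angles. For each of the $2^m$ diagonal sign matrices $\Sigma$, it maps the column with blocks $\id,i\Sigma$ to the column with the unitary blocks $C+i\Sigma S$ and $i\Sigma(C+i\Sigma S)$.

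\emph{Equality.} Let $\Delta=\diag(1,2,\ldots,m)$. Let $H$ be the Hermitian matrix with blocks $H_{1j}=H_{j1}=\Delta$ for $j\geq2$ and all other blocks zero. Up to sign, the flow $e^{itH}$ on $\Gr(m,N)$ has the Hamiltonian $\frac12\tr(X^\dagger HX)$. With the normalisation $X_1=\id$, its restriction to $T$ is
\[
h(X_2,\ldots,X_n)=\sum_{j=2}^n\operatorname{Re}\tr(\Delta X_j).
\]
A point $g\in U(m)$ is critical for $\operatorname{Re}\tr(\Delta g)$ if and only if $\Delta g$ is Hermitian. In that case $(\Delta g)^2=\Delta^2$, so $\Delta g$ commutes with $\Delta^2$ and is diagonal, with entries $d_k=\pm k$. This gives exactly $2^m$ critical points. For anti-Hermitian $a$, the second derivative along $ge^{ta}$ is
\[
\operatorname{Re}\tr(\Delta ga^2)=-\frac12\sum_{k,l}(d_k+d_l)|a_{kl}|^2.
\]
This form is nondegenerate because no $d_k+d_l$ vanishes. Hence $h$ is a Morse function with $2^{m(n-1)}$ critical points.

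Identify a neighbourhood of $T$ with a neighbourhood of the zero section in its cotangent bundle, by Weinstein's theorem \cite{mcd98}. For small $t$, the submanifold $e^{itH}T$ is the graph of a one-form $\alpha_t$, and $\alpha_t/t\to\pm dh$ in $C^1$ as $t\to0$. For small $t\neq0$, therefore, $e^{itH}T$ meets $T$ transversally in exactly $2^{m(n-1)}$ points. The same then holds for all nearby unitaries.
\end{proof}

The restriction to generic $U$ is necessary for both inequalities. For $m=1$ and $n=3$ there are unitaries with only three normal forms \cite{and15}, and $F_4$ has infinitely many \cite{ide15}.

\section{Conclusion}

Every unitary matrix has a block Sinkhorn normal form for each block size dividing its dimension. This settles the three equivalent conjectures of \cite{vos21}. In the scalar case, the proof reduces to finite Blaschke products, Parseval's identity and the Borsuk--Ulam theorem. The result extends to unequal blocks with an optimal rank bound, and the smallest generic number of normal forms is $2^{m(n-1)}$.

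Our argument is still an existence proof. It does not decide whether the iterations proposed in \cite{vos14,vos21} converge to a normal form. We also do not know the minimum of $\nu(U)$ over all unitaries, including the non-generic ones, for general $m$ and $n$.

\appendix

\section{Symplectic background for the count}\label{sec:symp}

This appendix proves the two propositions used in theorem \ref{thm:count}. For $m=1$ the submanifold $T$ is the Clifford torus. For $n=2$ its Floer theory was studied in \cite{noh14,eva19}. Tyurin \cite{tyu26} recently constructed Lagrangian copies of $U(m)^{n-1}$ in $\Gr(m,nm)$, which differ from $T$ by unequal weights on the blocks when $n\geq3$.

\subsection{Notation and results from Floer theory}

Let $\mathcal L$ be a closed connected Lagrangian submanifold of a closed symplectic manifold $(\mathcal M,\omega)$. It is \emph{monotone} if the symplectic area is a positive multiple of the Maslov index on $\pi_2(\mathcal M,\mathcal L)$. The \emph{minimal Maslov number} $N_{\mathcal L}$ is the smallest positive value of the Maslov index.

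We use Oh's spectral sequence \cite{oh96} in the following form. Its multiplicativity is proved in \cite{buh10} (see also \cite{bir09}), and its compatibility with symplectomorphisms is treated in \cite{smi17}.

\begin{thm}[\cite{oh96,buh10,bir09,smi17}]\label{thm:oh}
Let $\mathcal L$ be monotone with $N_{\mathcal L}\geq2$. There are graded $\ZZ_2$-algebras $V_r$, $r\geq1$, with differentials $\delta_r$ of degree $1-rN_{\mathcal L}$ obeying the Leibniz rule, such that:
\begin{enumerate}
\item[(a)] $V_1=H^*(\mathcal L;\ZZ_2)$ and $V_{r+1}=H(V_r,\delta_r)$ as algebras.
\item[(b)] $\delta_1$ commutes with $\varphi^*$ for every symplectomorphism $\varphi$ of $\mathcal M$ preserving $\mathcal L$.
\item[(c)] If all $\delta_r$ vanish, then $\#(\mathcal L\cap\psi\mathcal L)\geq\dim H^*(\mathcal L;\ZZ_2)$ for every Hamiltonian diffeomorphism $\psi$ with $\psi\mathcal L$ transverse to $\mathcal L$.
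\end{enumerate}
\end{thm}

\subsection{Unitary columns as a Lagrangian submanifold}

Equip $\CC^{N\times m}$ with the standard symplectic form $d\lambda$, where $\lambda=\frac12\operatorname{Im}\tr(X^\dagger dX)$. The Grassmannian is the symplectic quotient
\[
\Gr(m,N)=\mathcal S/U(m),\qquad\mathcal S:=\{X\in\CC^{N\times m}\mid X^\dagger X=n\id\},
\]
and its symplectic form $\omega$ pulls back to $d\lambda|_{\mathcal S}$. For Hermitian $H$, the flow $e^{itH}$ is generated, up to sign, by the $U(m)$-invariant function $\frac12\tr(X^\dagger HX)$. So $U(N)$ acts on $\Gr(m,N)$ by Hamiltonian diffeomorphisms.

\begin{prop}\label{prop:monotone}
For $n\geq2$, the set $T=\TT/U(m)\cong U(m)^{n-1}$ is a monotone Lagrangian submanifold of $\Gr(m,N)$ with minimal Maslov number $2m$.
\end{prop}
\begin{proof}
On $\TT$ we have $\lambda=\frac12\sum_jd\arg\det X_j$, which is closed. Thus $\TT$ and $T$ are isotropic. Their dimensions $nm^2$ and $(n-1)m^2$ are half the real dimensions of $\CC^{N\times m}$ and $\Gr(m,N)$, so both are Lagrangian.

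A disc $w$ in $\Gr(m,N)$ with boundary in $T$ lifts to a disc $X$ in $\mathcal S$ with boundary in $\TT$. Let $k$ be the winding number of $\prod_j\det X_j$ along the boundary. By Stokes' theorem, $w$ has area $\pi k$.

Along the lift, the trivial bundle with fibre $\CC^{N\times m}$ splits as
\[
\{V\mid X^\dagger V=0\}\oplus X\cdot\CC^{m\times m}.
\]
The first summand is the pullback of the tangent bundle of $\Gr(m,N)$. On the boundary, the tangent space of $\TT$ splits accordingly into that of $T$ and $X\cdot\mathfrak u(m)$. The second summand, with this boundary condition, is trivialised by $X$ and has Maslov index zero. So the Maslov index of $w$ equals that of the loop of tangent spaces of $\TT$.

This loop is $\diag(X_1,\ldots,X_n)\cdot\mathfrak u(m)^n$. Left multiplication by $\diag(X_1,\ldots,X_n)$ on $\CC^{N\times m}$ has determinant $\prod_j(\det X_j)^m$, so the Maslov index is $2mk$. Finally, $\mathcal S$ is a simply connected Stiefel manifold because $N>m$. Every loop in $\TT$ therefore bounds a disc in $\mathcal S$, and $k=1$ occurs.
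\end{proof}

The differentials in theorem \ref{thm:oh} can now be found from symmetry alone, an approach developed in \cite{smi17}.

\begin{prop}\label{prop:wide}
Let $n\geq3$, and let $\psi$ be a Hamiltonian diffeomorphism of $\Gr(m,N)$ with $\psi T$ transverse to $T$. Then $\#(T\cap\psi T)\geq2^{m(n-1)}$.
\end{prop}
\begin{proof}
The ring $H^*(U(m);\ZZ_2)$ is an exterior algebra on primitive classes of degrees $1,3,\ldots,2m-1$. Let $\eta$ be the generator of degree $2m-1$. For $j\neq k$, the map $g_{jk}:T\to U(m)$ given by $X\mapsto X_jX_k^{-1}$ is well defined, and we put $\eta_{jk}:=g_{jk}^*\eta$. The map $(g_{21},\ldots,g_{n1})$ is a diffeomorphism onto $U(m)^{n-1}$. Hence $H^*(T;\ZZ_2)$ has dimension $2^{m(n-1)}$ and is generated by the $\eta_{jk}$ together with classes of degree less than $2m-1$.

The differential $\delta_1$ has degree $1-2m$. It therefore vanishes on the generators of lower degree and maps $\eta_{jk}$ into $H^0(T;\ZZ_2)=\ZZ_2$. Permutations of the blocks are symplectomorphisms preserving $T$, and they act transitively on the $\eta_{jk}$. By theorem \ref{thm:oh}(b), $\delta_1\eta_{jk}=\varepsilon$ is independent of $j$ and $k$.

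Since $g_{13}=g_{12}g_{23}$ and $\eta$ is primitive, we have $\eta_{13}=\eta_{12}+\eta_{23}$. Thus $\varepsilon=2\varepsilon=0$, and the Leibniz rule gives $\delta_1=0$. Inductively, for $r\geq2$ we have $V_r=V_1$, and $\delta_r$ vanishes because it maps every generator to a negative degree. Theorem \ref{thm:oh}(c) completes the proof.
\end{proof}

\end{document}
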